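\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\title{\bf A short proof of random conformal welding at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tecu's theorem on the conformal welding of the exponentiated
Gaussian Free Field, when the variances of its vaguelet coefficients increase to the
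critical value. We weld smooth approximations and control them by the Dirichlet energy of
one test function. Gaussian interpolation separates the scales. The proof treats one field
and two fields together, and it allows the variances to approach the critical value at a
polynomial rate.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of Tecu \cite{T12}. Expand the Gaussian Free Field
on the circle in vaguelets, and let the variance of the coefficients increase slowly to
the critical value $2$ as the scale shrinks. The exponential of this field defines a random
homeomorphism of the circle. The theorem says that this homeomorphism is almost surely the
welding of a Jordan curve, that the curve is unique up to M\"obius maps, and that its
Riemann map is nearly H\"older continuous.

For a constant variance below $2$ the result is due to Astala, Jones, Kupiainen and Saksman
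\cite{AJKS11}. Their method was adapted to the welding of two chaos measures by length, for
small variance, by Kupiainen, McAuley and Saksman \cite{KMS23} and by Binder and Kojar
\cite{BK23}. Sheffield \cite{S16} welded quantum surfaces by length through a coupling with
SLE, and Holden and Powell \cite{HP21} did so for the renormalized critical chaos. These
works concern other homeomorphisms. In this paper ``criticality'' has the meaning it has in
\cite{T12}, which contains the only earlier proof of the theorem that we know.

That proof extends the homeomorphism to the disk and solves a degenerate Beltrami equation.
To control the distortion it splits the field into several families of Gaussian variables
and grows a random tree of Whitney squares by a stopping time. The measure itself is studied
through an $L\log L$ martingale estimate and a recursion for its Laplace transform. We
replace these steps by three observations.

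\begin{itemize}
\item The homeomorphism need not be extended. The size of an arc of the curve is controlled
by the Dirichlet energy of a test function. This energy involves only \emph{logarithms} of
ratios of masses, so constants that blow up at criticality do little harm.
\item The field need not be split. Ratios of masses in separated annuli have almost
orthogonal gradients with respect to the Gaussian coefficients, and this is enough to treat
them as independent.
\item One truncated moment of the measure suffices. The negative moments follow from it,
because the logarithm of a mass is a convex function of the coefficients.
\end{itemize}

Several ideas come from earlier work. The general plan is that of \cite{AJKS11}: find many
good scales around each point of a net, pass to a limit, and deduce uniqueness from the
theorem of Jones and Smirnov \cite{JS00}. The covering of the bad scales by disjoint runs is
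also taken from there. Limits of approximate weldings and logarithmic capacity are central
in Bishop's paper \cite{B07}. The size-biasing in Lemma \ref{upper} goes back to Kahane and
Peyri\`ere \cite{KP76}, and the interpolation in Lemma \ref{interp} is the one behind
Kahane's convexity inequality \cite{K85}. Lower tails of convex functions were derived from
Ehrhard's inequality by Paouris and Valettas \cite{PV18}, following Kwapie\'n. Liu and Xie
\cite{LX26} used this convexity to bound negative moments of subcritical chaos. No result of
\cite{T12} or \cite{AJKS11} is used below.

Section \ref{results} contains the statements. In Section \ref{welding} we deduce them from
three propositions. Section \ref{vaguelets} collects the covariance estimates, and Section
\ref{measure} treats the measure. The decoupling is in Section \ref{decoupling}, the
deterministic modulus estimate is in Section \ref{modulus}, and the main probabilistic
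estimate is proved in Section \ref{together}.

\section{Results}\label{results}

Let $\T=\R/\Z$, with distance $d$. Let $\cD_j$, $j\ge0$, be the set of dyadic intervals of
length $2^{-j}$. We write $\psi_I$ for the periodic vaguelets of \cite{T12}, whose
definition is recalled in Section \ref{vaguelets}. If the $g_I$ are independent standard
Gaussian variables, then $\sum_I g_I\psi_I$ is the Gaussian Free Field on the circle.

Fix $0<\delta_0\le 1/4$ and $0\le\theta<1/32$, and put
\[
\delta_j=\delta_0(j+1)^{-\theta}.
\]
An array of variances $(t_I)$ is \emph{admissible} if
\[
0\le t_I\le 2-4\delta_j\qquad\text{for all } j\ge0,\ I\in\cD_j .
\]
Given such an array, set
\[
\nu^{(m)}(ds)=\exp\Big(\sum_{|I|\ge2^{-m}}\big(\sqrt{t_I}\,g_I\psi_I(s)
-\tfrac12t_I\psi_I(s)^2\big)\Big)\,ds .
\]
The integral of a nonnegative continuous function against $\nu^{(m)}$ is a nonnegative
martingale in $m$. Hence almost surely $\nu^{(m)}$ converges weakly to a finite measure
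$\nu$. We associate with $\nu$ the map $h:\T\to\partial\D$,
\begin{equation}\label{homeo}
h(s)=\exp\big(2\pi i\,\nu([0,s))/\nu(\T)\big).
\end{equation}
Here $\D$ is the unit disk. We write $\D_\infty$ for its exterior in the sphere.

\begin{theorem}\label{main}
Let $h_1,h_2$ be defined by \eqref{homeo} from two independent fields with admissible
arrays. Almost surely the following hold.
\begin{itemize}
\item[(a)] The maps $h_1$ and $h_2$ are homeomorphisms.
\item[(b)] There are a Jordan curve $\Gamma\subset\C$ and conformal maps $f_+$ of $\D$ onto
its interior and $f_-$ of $\D_\infty$ onto its exterior, such that
$f_+^{-1}\circ f_-=h_1\circ h_2^{-1}$ on $\partial\D$.
\item[(c)] There are random constants $C,c>0$ such that
\[
|f_+(z)-f_+(z')|\le C\exp\Big(-c\Big(\log\frac2{|z-z'|}\Big)^{1-16\theta}\Big),
\qquad z,z'\in\overline\D .
\]
\item[(d)] The pair $(f_+,f_-)$ is unique up to composition with a M\"obius map.
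\end{itemize}
\end{theorem}

In \cite{T12} one fixes $0<\gamma<1$ and a small $\epsilon>0$. The variance on the levels
$n_k\le j<n_{k+1}$ is $2-k^{-\gamma}$, where
\[
n_k\sim(k+1)^\gamma\exp\big(C(k+1)^{3\gamma(k+1)^\gamma}/\epsilon\big).
\]
Since $n_k$ grows faster than every power of $k$, this array is admissible for every
$\theta\in(0,1/32)$, once $\delta_0$ is small enough. Choose $\theta<\epsilon/8$. The zero
array is admissible too, and it gives $h_2(s)=e^{2\pi is}$. We obtain both theorems stated in
\cite[Section 2]{T12}.

\begin{corollary}[Tecu]
For these variances, almost surely \eqref{homeo} is a homeomorphism and the welding problem
for it has a solution, unique up to M\"obius maps. The modulus of continuity of the Riemann
map $f_+$ is at most $\exp(-(\log\frac1r)^{1-2\epsilon})$ for all small $r$. The same holds
for $h_1\circ h_2^{-1}$ when $h_1,h_2$ come from two independent fields.
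\end{corollary}

For $\theta=0$ the map $f_+$ is H\"older continuous, so Theorem \ref{main} also gives the
theorem of \cite{AJKS11} for the vaguelet regularization.

Except in Section \ref{solution}, where they may be random, $C$ and $c$ denote positive
constants that depend only on the wavelet, $\delta_0$ and $\theta$.

\section{The welding problem}\label{welding}

We use three known facts from complex analysis.

\medskip\noindent
{\bf (W)} \emph{Classical welding} \cite[Chapter II]{LV73}. Let $h,h':\T\to\partial\D$ be
orientation preserving $C^1$ diffeomorphisms. There are a quasicircle $\Gamma$ and conformal
maps $f_+,f_-$ of $\D,\D_\infty$ onto its two sides with $f_+\circ h=f_-\circ h'$ and
$f_-(z)=z+O(1/z)$. We call $\eta=f_+\circ h$ the \emph{welded curve} of $(h,h')$. This
normalization implies \cite[Chapter 1]{P75} that
\begin{equation}\label{koebe}
f_-(\{|z|>r\})\supset\{|w|>2r\},\qquad r\ge1 .
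\end{equation}
In particular $\Gamma\subset\{|w|\le2\}$.

\medskip\noindent
{\bf (G)} \emph{Gr\"otzsch's estimate} \cite[Chapter II]{LV73}. If a continuous function
$V\in W^{1,2}(\C)$ equals $1$ on a Jordan arc $\Lambda\subset\{|w|\le2\}$ and vanishes for
$|w|>4$, then
\[
\int_\C|\nabla V|^2\ge \frac{2\pi}{\log(48/\diam\Lambda)} .
\]
(Apply Gr\"otzsch's module theorem in a disk of radius $6$ centered on $\Lambda$.)

\medskip\noindent
{\bf (R)} \emph{Removability} (Jones and Smirnov \cite{JS00}; see also \cite{KN05}). Suppose
that the Riemann map onto the interior of a Jordan curve $\Gamma$ has modulus of continuity
$O(\exp(-c(\log\frac1r)^\alpha))$ for some $c>0$ and $\alpha>1/2$. Then every homeomorphism
of the sphere that is conformal off $\Gamma$ is a M\"obius map.

\medskip\noindent
As in \cite{T12}, (R) serves only for uniqueness.

\subsection{The welding problem in our setting}

The first proposition, proved in Section \ref{measure}, shows that \eqref{homeo} is a
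homeomorphism with a H\"older continuous inverse.

\begin{proposition}\label{props}
Almost surely $\nu$ has no atoms and $\inf_J|J|^{-C}\nu(J)>0$, where $J$ ranges over all
intervals.
\end{proposition}

Call an admissible array \emph{finite} if only finitely many $t_I$ are nonzero. Its measure,
which we denote by $\mu$, has a positive $C^1$ density and depends on finitely many Gaussian
variables. Each $\nu^{(m)}$ is such a measure, and (W) applies to any two of them. We will
prove our estimates for finite arrays, with constants that do not depend on the array.

\subsection{Main probabilistic estimate}\label{good}

Fix $n\ge1$ and $x\in\T$. Put
\[
\beta=\beta_n=\delta_n^2/16,\qquad M=\exp(C_0\beta^{-3}),
\]
where the constant $C_0\ge1$ is chosen in Section \ref{together}. Let $B_k$ be the closed
interval with center $x$ and length $2^{-k}$. Let $A_l=B_l\setminus B_{l+1}$ for $l<n$, and
let $A_n=B_n$.

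Pick one of the two components of $B_k\setminus B_{k+2}$ with equal probability, and let $J$
be the interval between two independent uniform points of it. We write $\avg_k$ for the
average over this choice of $J$. For $1\le k\le l\le n$ define
\[
\ell_k=\exp\big(\avg_k\log\mu(J)\big),\qquad
R_{k,l}=\frac{2^{\beta(l-k)}\mu(A_l)}{M\,\ell_k}.
\]
The scale $k\in\{1,\dots,n\}$ is \emph{good} for $\mu$ if $R_{k,l}\le1$ for all
$l\in\{k,\dots,n\}$, and \emph{bad} otherwise. So at a good scale the mass is spread out in
the outer part of $B_k$, and it decays towards $x$.

\begin{proposition}\label{prob}
For a suitable $C_0$, every finite array, and all $n$ and $x$, the number $N$ of bad scales
satisfies
\[
\E\,2^{(1+4\beta)N}\le2^{\beta n}.
\]
\end{proposition}

The next statement is deterministic.

\begin{proposition}\label{mod}
Let $\mu,\mu'$ have positive continuous densities, let $h,h'$ be their maps \eqref{homeo},
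and let $\eta$ be the welded curve of $(h,h')$. If at least $\beta n$ scales are good for
both $\mu$ and $\mu'$, then
\[
\diam\eta(B_{n+1})\le C\exp(-c\beta^8n).
\]
\end{proposition}

\subsection{Solution of the random welding problem}\label{solution}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Proposition \ref{props}. Let $h_i^{(m)}$ be the map associated with
$\nu_i^{(m)}$, for $i=1,2$. Since $\nu_i$ has no atoms and charges every interval,
$h_i^{(m)}\to h_i$ uniformly, and the inverses converge uniformly too. Let $f^{(m)}_\pm$ and
$\eta^{(m)}$ be given by (W) for the pair $(h_1^{(m)},h_2^{(m)})$.

\smallskip
\emph{Equicontinuity.} Fix $m,n,x$, and let $N_i$ be the number of bad scales for
$\nu_i^{(m)}$. By independence, Proposition \ref{prob} and Markov's inequality,
\[
\Prob\big(N_1+N_2>(1-\beta)n\big)\le2^{2\beta n-(1+4\beta)(1-\beta)n}\le2^{-(1+\beta/2)n}.
\]
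Let $\mathcal G(m,L)$ be the event that $N_1+N_2\le(1-\beta_n)n$ for all $n\ge L$ and all
$2^{n+2}$ centers $x\in2^{-n-2}\Z/\Z$. Its complement has probability at most
$4\sum_{n\ge L}2^{-\beta_nn/2}$. This bound does not depend on $m$, and it tends to $0$ as
$L\to\infty$. By Fatou's lemma, almost surely there is an $L$ such that $\mathcal G(m,L)$
holds for infinitely many $m$. We keep only these $m$.

Every interval of length $2^{-n-2}$ lies in $B_{n+1}$ for one of the centers above. Also
$\beta_n^8n\ge cn^{1-16\theta}$ and $|\eta^{(m)}|\le2$. Proposition \ref{mod} therefore gives
\begin{equation}\label{equi}
|\eta^{(m)}(s)-\eta^{(m)}(u)|\le C\exp\Big(-c\Big(\log\frac1{d(s,u)}\Big)^{1-16\theta}\Big),
\end{equation}
with constants independent of $m$.

\smallskip
\emph{The limit.} Along a further subsequence $\eta^{(m)}\to\eta$ uniformly. Then
$f_+^{(m)}$ and $f_-^{(m)}(z)-z$ converge uniformly on $\partial\D$, and hence on
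$\overline\D$ and $\overline{\D_\infty}$ respectively. The limits $f_\pm$ satisfy
\[
f_+\circ h_1=f_-\circ h_2=\eta,\qquad f_-(z)=z+O(1/z).
\]
By the normalization, $f_-$ is not constant on $\partial\D$, so neither is $f_+$. By
Hurwitz's theorem both maps are univalent, and their images $\Omega_\pm$ are disjoint. It
follows that $\eta(\T)\subset\overline{\Omega_+}\cap\overline{\Omega_-}$ meets neither
$\Omega_+$ nor $\Omega_-$.

We claim that $\eta$ is injective. Suppose that $\eta(s)=\eta(u)=w$ with $s\ne u$. Then
$f_+$ maps the chord from $h_1(s)$ to $h_1(u)$ onto a Jordan curve
$\Lambda\subset\Omega_+\cup\{w\}$. The domain $\Omega_-$ misses $\Lambda$ and contains
$\infty$, so it lies outside $\Lambda$. The open set $\Omega_+$ meets $\Lambda$, so it meets
the inside of $\Lambda$. Thus one of the two parts into which the chord cuts $\D$ is mapped
inside $\Lambda$. The circular arc that bounds this part is mapped into
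$\overline{\Omega_-}$, hence into $\Lambda\setminus\Omega_+=\{w\}$. By reflection $f_+$ is
constant, which is a contradiction.

So $\Gamma=\eta(\T)$ is a Jordan curve. The domains $\Omega_\pm$ miss $\Gamma$ and their
boundaries lie in $\Gamma$, so they are its two sides. This proves (b).

\smallskip
\emph{Continuity and uniqueness.} Since $h_1^{-1}$ is H\"older continuous, \eqref{equi} gives
(c) for $z,z'\in\partial\D$. Let $\omega$ be the modulus of continuity of $f_+$ on
$\partial\D$. If $z'\in\partial\D$ and $|z-z'|\le r\le1/4$, the Poisson formula gives
\[
|f_+(z)-f_+(z')|\le\omega(\sqrt r)+C\sqrt r .
\]
The maximum principle for $f_+(z+b)-f_+(z)$ on $\D\cap(\D-b)$ extends this bound to all
$z,z'\in\overline\D$ with $|z-z'|\le r$. This proves (c).

If $\tilde f_\pm$ is another solution, the maps $\tilde f_\pm\circ f_\pm^{-1}$ agree on
$\Gamma$. They form a homeomorphism of the sphere that is conformal off $\Gamma$. As
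$1-16\theta>1/2$, it is a M\"obius map by (R). This proves (d).
\end{proof}

\section{Vaguelets and the Gaussian Free Field}\label{vaguelets}

Let $\{1\}\cup\{\Psi_I\}$ be the orthonormal basis of $L^2(\T)$ obtained by periodizing a real
wavelet $\Psi$; see \cite{M90}. The vaguelet $\psi_I$ has mean zero and Fourier coefficients
$\widehat\psi_I(n)=\widehat\Psi_I(n)/\sqrt{2|n|}$ for $n\ne0$. Equivalently, if
$I=[l2^{-j},(l+1)2^{-j}]$, then $\psi_I$ is the periodization of $\phi(2^js-l)$, where $\phi$
is a fixed multiple of the half-integral of $\Psi$.

In \cite{T12} the wavelet is chosen so that the vaguelets and their derivatives decay as fast
as any prescribed power. We need only $\phi\in C^1$ and
$|\phi(s)|+|\phi'(s)|\le C(1+|s|)^{-2}$. (For Meyer's wavelet $\phi$ is a Schwartz function.)
Periodizing gives
\[
|\psi_I(s)|+2^{-j}|\psi_I'(s)|\le C(1+2^jd(s,I))^{-2},\qquad I\in\cD_j .
\]
Since $1+2^jd(s,u)\le(1+2^jd(s,I))+(1+2^jd(u,I))$, it follows that
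\begin{equation}\label{level}
\sum_{I\in\cD_j}\big(|\psi_I(s)|+2^{-j}|\psi_I'(s)|\big)
\big(|\psi_I(u)|+2^{-j}|\psi_I'(u)|\big)\le \frac{C}{(1+2^jd(s,u))^2}.
\end{equation}
Parseval's identity gives the covariance of the free field:
\begin{equation}\label{gff}
\sum_I\psi_I(s)\psi_I(u)=\sum_{n\ge1}\frac{\cos2\pi n(s-u)}n
=\log\frac1{|e^{2\pi is}-e^{2\pi iu}|}.
\end{equation}
This holds as an identity of distributions, and then pointwise for $s\ne u$ by \eqref{level}.

For a finite array and $0\le k\le j\le\infty$, put
\[
X_{k,j}=\sum_{k\le i<j}\ \sum_{I\in\cD_i}\sqrt{t_I}\,g_I\psi_I,\qquad
K_{k,j}(s,u)=\E X_{k,j}(s)X_{k,j}(u),
\]
and $S_{k,j}(s)=X_{k,j}(s)-\frac12K_{k,j}(s,s)$.

\begin{lemma}\label{cov}
Let $0\le k\le j<\infty$.
\begin{itemize}
\item[(a)] If $2^{-j-1}\le d(s,u)\le2^{-j}$, then $K_{k,j}(s,u)$ and $K_{k,\infty}(s,u)$ both
differ from $K_{k,j}(s,s)$ by at most $C$.
\item[(b)] $K_{k,j}(s,s)\le(2-4\delta_j)(j-k)\log2+C$.
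\item[(c)] $|\partial_uK_{0,\infty}(s,u)|\le C/d(s,u)$.
\item[(d)] If $J$ is an interval of length $2^{-j}$ and $q\ge1$, then
$\E\exp(q\osc_JS_{k,j})\le e^{Cq^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Summing \eqref{level} over the levels gives $|\partial_uK_{k,j}|\le C2^j$. It also gives
$|K_{j,\infty}(s,u)|\le C$ when $d(s,u)\ge2^{-j-1}$. These two bounds prove (a). For (c), use
$\sum_i2^i(1+2^id)^{-2}\le C/d$.

The proof of (a) applies equally to the array $t_I\equiv1$. With \eqref{gff} it shows that
\[
\sum_{i<j}\sum_{I\in\cD_i}\psi_I(s)^2=j\log2+O(1).
\]
Subtract the same identity for $k$, and use $t_I\le2-4\delta_j$ on the levels $i<j$. This
proves (b).

By \eqref{level}, $2^{-j}S_{k,j}'(u)$ is Gaussian with bounded mean and variance. Now (d)
follows from $\osc_JS_{k,j}\le\int_J|S_{k,j}'|$ and Jensen's inequality.
\end{proof}

\section{Random measure}\label{measure}

Fix a finite array, and let $\mu_k(ds)=e^{S_{k,\infty}(s)}ds$. Thus $\mu_0=\mu$. For $k\le j$
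we have $\mu_k=e^{S_{k,j}}\mu_j$, and the two factors are independent. From
$\delta_{k+m}\ge\delta_k(m+1)^{-\theta}$ we get
\begin{equation}\label{deltas}
m\,\delta_{k+m}^2\ge\tfrac12\delta_k^2m^{2/3},\qquad
\delta_{k+m}^{-4}\le(m+1)\delta_k^{-4}.
\end{equation}
Note also that $m\,\delta_{k+m}^2$ increases with $m$.

\subsection{Moments}

The first lemma improves on the first moment by the factor $2^{-\delta_l^2(l-k)/2}$. This
gain pays for the union bound in Section \ref{solution}.

\begin{lemma}\label{upper}
Let $J$ be an interval of length $2^{-l}$, let $0\le k\le l$, and put $Z=2^k\mu_k(J)$. Then
\[
\E\min(Z,Z^2)\le C\delta_k^{-3}\,2^{-(1+\delta_l^2/2)(l-k)}.
\]
\end{lemma}

\begin{proof}
By the Cameron--Martin formula,
\[
\E[Z\min(Z,1)]=2^k\int_J\E\min\Big(\sum_{j\ge l}Z_j(s),1\Big)\,ds,
\]
where
\[
Z_j(s)=2^k\int_{\{u\in J:\ 2^{-j-1}<d(s,u)\le2^{-j}\}}e^{K_{k,\infty}(s,u)}\mu_k(du).
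\]
We will use the elementary bound $\min(\sum_jZ_j,1)\le\sum_jZ_j^{\delta_j}$.

Fix $s$ and $j$, and write $\delta=\delta_j$, $Y=X_{k,j}(s)$ and $V=\E Y^2$. By Lemma
\ref{cov}(a),
\[
\E\big[Z_je^{-(1-\delta)Y}\big]\le C2^{k-j}e^{V-(1-\delta)V+(1-\delta)^2V/2}
=C2^{k-j}e^{(1+\delta^2)V/2}.
\]
H\"older's inequality and Lemma \ref{cov}(b) now give
\[
\E Z_j^\delta\le\big(\E[Z_je^{-(1-\delta)Y}]\big)^\delta\big(\E e^{\delta Y}\big)^{1-\delta}
\le C\big(2^{k-j}e^{(1+\delta)V/2}\big)^\delta\le C2^{-\delta^2(j-k)},
\]
because $(1+\delta)(1-2\delta)\le1-\delta$. Finally, by monotonicity and \eqref{deltas},
\[
\sum_{j\ge l}2^{-\delta_j^2(j-k)}\le2^{-\delta_l^2(l-k)/2}\sum_{m\ge0}2^{-\delta_k^2m^{2/3}/4}
\le C\delta_k^{-3}2^{-\delta_l^2(l-k)/2}.\qedhere
\]
\end{proof}

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality \cite{E83} has
the following consequence; see \cite[Section 2]{PV18}. If $F$ is a convex function of a finite
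Gaussian vector, then $y\mapsto\Phi^{-1}(\Prob(F\le y))$ is concave.

\begin{lemma}\label{lower}
Let $J$ be an interval of length at least $2^{-j}$, let $0\le k\le j$, and let $q\ge1$. Then
\[
\E\big(2^k\mu_k(J)\big)^{-q}\le\exp\big(Cq^2\delta_k^{-4}(j-k+1)\big).
\]
\end{lemma}

\begin{proof}
We may assume that $|J|=2^{-j}$. First let $j=k$, so that $Z=2^k\mu_k(J)$ has mean $1$. Cut
$J$ into $2^m$ equal intervals, and write $Z=\sum_i Z_i$ accordingly. By Lemma \ref{upper} and
\eqref{deltas},
\[
\sum_i\E[Z_i;Z_i>1]\le C\delta_k^{-3}2^{-\delta_k^2m^{2/3}/4}\le\tfrac12
\]
for a suitable $m$ with $1\le m\le C\delta_k^{-4}$. So $\sum_iZ_i1_{\{Z_i\le1\}}$ has mean at
least $1/2$, and it is at most $2^m$. Hence
\[
\Prob(Z>1/4)\ge2^{-m-2}\ge1-\Phi(b),\qquad b=2\sqrt m .
\]

By H\"older's inequality $\log Z$ is a convex function of $(g_I)$. We may assume that it is
not constant. Then $G(y)=\Phi^{-1}(\Prob(\log Z\le y))$ is concave and less than $+\infty$. We
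have just shown that $G(-\log4)\le b$. Markov's inequality $\Prob(\log Z>y)\le e^{-y}$ gives
$G(Cb^2)\ge2b$. By concavity,
\[
G(-\log4-y)\le b-\frac y{Cb},\qquad y\ge0 .
\]
In other words, $\log\frac1{4Z}$ is stochastically dominated by $Cb\max(b+\xi,0)$, where $\xi$
is standard normal. Therefore $\E Z^{-q}\le\exp(Cq^2b^2)\le\exp(Cq^2\delta_k^{-4})$.

For $j>k$, fix $s\in J$ and write
\[
2^k\mu_k(J)\ge2^{k-j}\exp\big(S_{k,j}(s)-\osc_JS_{k,j}\big)\cdot2^j\mu_j(J).
\]
By Lemma \ref{cov}(b), (d) and the Cauchy--Schwarz inequality, the factor before the dot has
moment of order $-q$ at most $\exp(Cq^2(j-k+1))$. The last factor is independent of it. Its
moment of order $-q$ is at most $\exp(Cq^2\delta_j^{-4})$ by the first case. We conclude by
\eqref{deltas}.
\end{proof}

\subsection{Properties}

\begin{proof}[Proof of Proposition \ref{props}]
For open $J$ we have $\nu(J)\le\liminf\nu^{(m)}(J)$, and for closed $J$ we have
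$\nu(J)\ge\limsup\nu^{(m)}(J)$. By Fatou's lemma, the case $k=0$ of Lemmas \ref{upper} and
\ref{lower} holds for $\nu$, on open and on closed intervals respectively.

Let $a$ be the mass of the largest atom of $\nu$. Cover $\T$ by $2^{l+1}$ open intervals of
length $2^{-l}$. This gives $\E\min(a,a^2)\le C2^{-\delta_l^2l/2}$, which tends to $0$. So
$a=0$ almost surely.

For closed $I\in\cD_j$ we have $\E\,\nu(I)^{-1}\le2^{C(j+1)}$. So $\sum_I|I|^{C+2}/\nu(I)$ has
finite mean, and it is almost surely finite. Since every interval contains a closed dyadic
interval of comparable length, the lower bound follows.
\end{proof}

\section{Decoupling}\label{decoupling}

\begin{lemma}\label{interp}
Let $g$ be a finite standard Gaussian vector. Let $F_1,\dots,F_r$ be $C^2$ functions with
bounded first and second derivatives. Suppose that
$\langle\nabla F_i(y),\nabla F_j(z)\rangle\le\kappa_{ij}$ for all $y,z$ and all $i<j$. Then
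\[
\E\prod_ie^{F_i(g)}\le\exp\Big(\sum_{i<j}\kappa_{ij}\Big)\prod_i\E e^{F_i(g)} .
\]
\end{lemma}

\begin{proof}
Let $g^1,\dots,g^r$ be independent copies of $g$, also independent of $g$. For
$0\le\tau\le1$ put $y_i=\sqrt\tau\,g+\sqrt{1-\tau}\,g^i$ and
$H_\tau=\exp\sum_iF_i(y_i)$. Gaussian integration by parts gives
\[
\frac d{d\tau}\E H_\tau=\sum_{i<j}\E\big[H_\tau\langle\nabla F_i(y_i),\nabla F_j(y_j)\rangle\big]
\le\Big(\sum_{i<j}\kappa_{ij}\Big)\E H_\tau .
\]
Integrate this inequality from $0$ to $1$.
\end{proof}

We return to the notation of Section \ref{good}. A \emph{chain} is a possibly empty sequence
of pairs $(k_1,l_1),\dots,(k_r,l_r)$ with $1\le k_i\le l_i\le n$ and $k_{i+1}\ge l_i+3$. The
chain \emph{occurs} if $R_{k_i,l_i}>1$ for every $i$.

\begin{lemma}\label{chain}
A given chain occurs with probability at most $\prod_{i=1}^r\big(C\,\E\min(R_{k_i,l_i},1)^2\big)$,
where $C$ does not depend on $C_0$.
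\end{lemma}

\begin{proof}
Write $R_i=R_{k_i,l_i}$ and $F_i=2\log\frac{R_i}{1+R_i}$. Then
\[
\tfrac14\,1_{\{R_i>1\}}\le e^{F_i}\le\min(R_i,1)^2 .
\]
So it suffices to apply Lemma \ref{interp} with $\kappa_{ij}=C2^{i-j}$.

Let $v(s)$ be the vector $(\sqrt{t_I}\,\psi_I(s))_I$, so that
$\langle v(s),v(u)\rangle=K_{0,\infty}(s,u)$. For any set $A$ of positive length, the gradient
of $\log\mu(A)$ in the variables $(g_I)$ is the $\mu$-average of $v$ over $A$. The Hessian is
the corresponding covariance matrix. Both are bounded uniformly in $A$ and $(g_I)$, so the
$F_i$ have bounded first and second derivatives.

Moreover $\nabla F_i=\frac2{1+R_i}\nabla\log R_i$, and $\nabla\log R_i$ is an average of
vectors $v(s)-v(s')$ with $s\in A_{l_i}$ and $s'\in B_{k_i}\setminus B_{k_i+2}$. Let $i<j$.
Then $l_i<n$, so the points $s,s'$ that enter $\nabla F_i$ lie outside $B_{l_i+2}$. The points
$u,u'$ that enter $\nabla F_j$ lie in $B_{k_j}\subset B_{l_i+3}$. This interval has length
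$2^{-k_j}$, and its distance from $s$ and $s'$ is at least $2^{-l_i-4}$. By Lemma \ref{cov}(c),
\[
|\langle v(s)-v(s'),v(u)-v(u')\rangle|\le C2^{l_i-k_j}\le C2^{i-j}.\qedhere
\]
\end{proof}

\section{Modulus estimate}\label{modulus}

\begin{proof}[Proof of Proposition \ref{mod}]
We may assume that both measures have total mass $1$. Every statement about $\mu$ below holds
also for $\mu'$. Let $T_k^-$ and $T_k^+$ be the left and right components of
$B_k\setminus B_{k+1}$, and let $\sigma_k^\pm$ be the uniform probability measure on $T_k^\pm$.

\smallskip
\emph{Choice of scales.} Let $k$ be good. Sum the inequalities $R_{k,l'}\le1$ over $l'\ge l$,
and use $(1-2^{-\beta})^{-1}\le2/\beta\le M$. We get
\begin{equation}\label{decay}
\mu(B_l)\le M^22^{-\beta(l-k)}\ell_k,\qquad k\le l\le n .
\end{equation}
For $J\subset B_k$ put $W(J)=\log(\mu(B_k)/\mu(J))\ge0$. The case $l=k$ of \eqref{decay} says
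that $\avg_kW\le2\log M$. The random interval $J$ lies in $T_k^\pm$ with probability $2/9$,
and in $T_{k+1}^\pm$ with probability $1/18$, for either sign. Hence
\begin{equation}\label{spread}
\iint W([s,t])\,d\sigma_k^\pm(s)\,d\sigma_k^\pm(t)\le9\log M,\qquad
W(T_{k+1}^\pm)\le36\log M,
\end{equation}
where $[s,t]$ is the interval between $s$ and $t$ in $B_k$. Since $\ell_k\le\mu(B_k)$, we
obtain
\[
\mu(B_l)\le M^{38}2^{-\beta(l-k)}\mu(T^\pm_{k+1}).
\]

Put $D=\lceil60\beta^{-1}\log M\rceil$, so that $M^{38}2^{-\beta D}\le M^{-3}\le1/6$. Among the
scales that are good for both measures, keep every $D$-th one. This gives
$k_0<k_1<\dots<k_p\le n$ with gaps at least $D$, with $p\ge\beta n/D-1$, and with
\begin{equation}\label{nested}
\mu(B_{k_{i+1}})\le\tfrac16\,\mu(T^\pm_{k_i+1}),\qquad 0\le i<p .
\end{equation}
In particular $\mu(B_{k_1})\le1/6$. Therefore
\begin{equation}\label{chord}
4\mu([s,t])\le|h(s)-h(t)|\le2\pi\mu([s,t]),\qquad s,t\in B_{k_1}.
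\end{equation}
Note that $p/\log M\ge c\beta^8n-1$. As $|\eta|\le2$, we may assume that $p\ge1$.

\smallskip
\emph{The test function.} For $1\le i\le p$ let $u_i$ equal $1$ on $B_{k_i+1}$, vanish outside
$B_{k_i}$, and be linear on $T^\pm_{k_i}$. Thus $du_i=\sigma^-_{k_i}-\sigma^+_{k_i}$. Put
$u=\frac1p\sum_{i=1}^pu_i$.

For Lipschitz functions $f,\tilde f$ on $\T$, let $\cE(f,\tilde f)$ be the Dirichlet inner
product of the harmonic extensions of $f\circ h^{-1}$ and $\tilde f\circ h^{-1}$. It is the
same for $\D$ and for $\D_\infty$. Expanding in Fourier series gives
\[
\cE(f,\tilde f)=\frac1\pi\iint\log\frac L{|h(s)-h(t)|}\,df(s)\,d\tilde f(t).
\]
The constant $L>0$ is arbitrary, because $df$ has total mass zero.

For $\cE(u_i,u_i)$ take $L=2\pi\mu(B_{k_i})$. The kernel is then nonnegative on
$B_{k_i}\times B_{k_i}$, so the two terms that pair $\sigma^+_{k_i}$ with $\sigma^-_{k_i}$ can
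be dropped. By \eqref{chord} the kernel is at most $W([s,t])+\log\frac\pi2$. So
\eqref{spread} gives $\cE(u_i,u_i)\le C\log M$.

Now let $i<j$, $s\in T^\pm_{k_i}$ and $t,t'\in B_{k_j}$. Both $[s,t]$ and $[s,t']$ contain
$T^\pm_{k_i+1}$. By \eqref{chord} and \eqref{nested},
\[
\Big|\log\frac{|h(s)-h(t)|}{|h(s)-h(t')|}\Big|
\le\frac{2\pi\mu(B_{k_j})}{4\mu(T^\pm_{k_i+1})}\le\frac\pi2\,6^{i-j}.
\]
Hence $|\cE(u_i,u_j)|\le6^{i-j}$. Altogether,
\[
\cE(u,u)\le \frac{C\log M}p .
\]

\smallskip
\emph{Conclusion.} Extend $u\circ h^{-1}$ harmonically to $\D$, and $u\circ(h')^{-1}$
harmonically to $\D_\infty$. Transport the two extensions by $f_+$ and $f_-$. They agree on
$\Gamma$, so they define a continuous function $U$ on the sphere. Its Dirichlet integral off
$\Gamma$ is at most $C(\log M)/p$. A quasiconformal map takes $\Gamma$ to a circle, and a
circle is removable for continuous $W^{1,2}$ functions. So $U\in W^{1,2}_{\rm loc}(\C)$, with
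the same Dirichlet integral.

We have $U=1$ on $\eta(B_{n+1})$. If $|w|>4$, then $w=f_-(z)$ with $|z|>2$, by \eqref{koebe}.
The Poisson kernel at such a point $z$ is at most $3$, so $U(w)\le3\mu'(B_{k_1})\le1/2$. Now
(G), applied to $\max(2U-1,0)$, gives
\[
\diam\eta(B_{n+1})\le48\exp(-cp/\log M)\le C\exp(-c\beta^8n).\qedhere
\]
\end{proof}

\section{Putting it all together}\label{together}

\begin{proof}[Proof of Proposition \ref{prob}]
In this proof the constants $C$ do not depend on $C_0$.

\smallskip
\emph{One pair of scales.} Let $1\le k\le l\le n$ and $m=l-k$. Since $\mu=e^{S_{0,k}}\mu_k$,
\[
R_{k,l}\le M^{-1}2^{\beta m}ZQ,
\]
where
\[
Z=2^k\mu_k(B_l),\qquad
\log Q=\osc_{B_k}S_{0,k}-\avg_k\log\big(2^k\mu_k(J)\big).
\]
The two terms of $\log Q$ are independent. Lemma \ref{cov}(d) controls the first. For the
second we use H\"older's inequality in the form
$\log\E\exp(\avg_k\xi_J)\le\avg_k\log\E e^{\xi_J}$, together with Lemma \ref{lower}. As
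$\avg_k\log(2^{-k}/|J|)$ is a finite absolute constant, we get
\[
\E Q^q\le\exp(Cq^2\delta_k^{-4})\le\exp(Cq^2\beta^{-2}),\qquad q\ge1 .
\]
Take $q=2/\beta$, and recall that $M^{1/\beta}=\exp(C_0\beta^{-4})$. If $C_0$ is large, then
\[
\Prob\big(Q>M^{1/2}2^{\beta m}\big)\le\exp(C\beta^{-4})M^{-1/\beta}2^{-2m}\le M^{-1/2}2^{-2m}.
\]
Outside this event $R_{k,l}\le M^{-1/2}2^{2\beta m}Z$, and so
\[
\min(R_{k,l},1)^2\le\min(R_{k,l},R_{k,l}^2)\le M^{-1/2}2^{4\beta m}\min(Z,Z^2).
\]
Apply Lemma \ref{upper}, with $\delta_l^2/2\ge8\beta$ and $\delta_k^{-3}\le\beta^{-2}$. We obtain
\begin{equation}\label{one}
\E\min(R_{k,l},1)^2\le CM^{-1/2}\beta^{-2}\,2^{-(1+4\beta)(l-k)} .
\end{equation}

\smallskip
\emph{All scales.} Define the length of a chain to be $\sum_i(l_i-k_i+3)$. Choose $C_0$ so
large that $M^{-1/2}\beta^{-4}$ is sufficiently small for all $0<\beta\le1$. Then, by Lemma
\ref{chain} and \eqref{one}, a chain with $r$ pairs and length $\lambda$ occurs with
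probability at most
\[
(\beta/4)^{2r}\,2^{-(1+4\beta)\lambda}.
\]

Some chain of length at least $N$ always occurs. Indeed, let $k_1$ be the first bad scale, and
choose $l_1$ with $R_{k_1,l_1}>1$. Let $k_2$ be the first bad scale that is at least $l_1+3$,
and continue in this way. The intervals $[k_i,l_i+2]$ then cover all the bad scales.

A chain is determined by the two sets $\{k_i\}$ and $\{l_i\}$. Summing over all chains,
\[
\E\,2^{(1+4\beta)N}\le\sum_{r\ge0}\binom nr^2(\beta/4)^{2r}\le(1+\beta/4)^{2n}\le2^{\beta n}.
\qedhere
\]
\end{proof}

\begin{thebibliography}{AJKS11}

\bibitem[AJKS11]{AJKS11} Astala, K., Jones, P., Kupiainen, A., Saksman, E.
\textit{Random conformal weldings}, Acta Math. {\bf 207}, 2011, 203--254.

\bibitem[BK23]{BK23} Binder, I., Kojar, T. \textit{Inverse of the Gaussian multiplicative
chaos: Lehto welding of independent quantum disks}, arXiv:2311.18163.

\bibitem[B07]{B07} Bishop, C. J. \textit{Conformal welding and Koebe's theorem},
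Ann. of Math. {\bf 166}, 2007, 613--656.

\bibitem[E83]{E83} Ehrhard, A. \textit{Sym\'etrisation dans l'espace de Gauss},
Math. Scand. {\bf 53}, 1983, 281--301.

\bibitem[HP21]{HP21} Holden, N., Powell, E. \textit{Conformal welding for critical Liouville
quantum gravity}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 57}, 2021, 1229--1254.

\bibitem[JS00]{JS00} Jones, P. W., Smirnov, S. K. \textit{Removability theorems for Sobolev
functions and quasiconformal maps}, Ark. Mat. {\bf 38}, 2000, 263--279.

\bibitem[K85]{K85} Kahane, J.-P. \textit{Sur le chaos multiplicatif},
Ann. Sci. Math. Qu\'ebec {\bf 9}, 1985, 105--150.

\bibitem[KP76]{KP76} Kahane, J.-P., Peyri\`ere, J. \textit{Sur certaines martingales de Benoit
Mandelbrot}, Adv. Math. {\bf 22}, 1976, 131--145.

\bibitem[KN05]{KN05} Koskela, P., Nieminen, T. \textit{Quasiconformal removability and the
quasihyperbolic metric}, Indiana Univ. Math. J. {\bf 54}, 2005, 143--151.

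\bibitem[KMS23]{KMS23} Kupiainen, A., McAuley, M., Saksman, E. \textit{Conformal welding of
independent Gaussian multiplicative chaos measures}, arXiv:2305.18062.

\bibitem[LV73]{LV73} Lehto, O., Virtanen, K. I. \textit{Quasiconformal mappings in the plane},
Springer, 1973.

\bibitem[LX26]{LX26} Liu, Z., Xie, Z. \textit{Moments comparison inequalities for critical 2d
stochastic heat flow, polymers and GMC}, arXiv:2609.12820.

\bibitem[M90]{M90} Meyer, Y. \textit{Ondelettes et op\'erateurs I}, Hermann, 1990.

\bibitem[PV18]{PV18} Paouris, G., Valettas, P. \textit{A Gaussian small deviation inequality
for convex functions}, Ann. Probab. {\bf 46}, 2018, 1441--1454.

\bibitem[P75]{P75} Pommerenke, Ch. \textit{Univalent functions}, Vandenhoeck \& Ruprecht, 1975.

\bibitem[S16]{S16} Sheffield, S. \textit{Conformal weldings of random surfaces: SLE and the
quantum gravity zipper}, Ann. Probab. {\bf 44}, 2016, 3474--3545.

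\bibitem[T12]{T12} Tecu, N. \textit{Random conformal weldings at criticality}, arXiv:1205.3189.

\end{thebibliography}
\end{document}
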